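\documentclass{amsart}
\usepackage{amsfonts}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}
\title[Incomplete exponential sequences]{Incomplete exponential sequences with no local obstruction}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Graham conjectured that if $t>0$ and $\alpha>1$ is less than the golden mean, then every large integer is a sum of distinct terms of the sequence $\lfloor t\alpha^n\rfloor$. This is known to fail for a local reason: all the terms can be even. We show that it remains false when local obstructions are excluded. For infinitely many $\alpha$ below the golden mean we find $t$ such that the sequence satisfies Cassels' divergence condition and its subset sums have density one, yet infinitely many positive integers are not subset sums. When $\alpha=1.5701\ldots$ is the real root of $x^5-x^4-x^2-1$, there are uncountably many such $t$ for which the subset sums contain no infinite arithmetic progression.
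\end{abstract}

\maketitle

\section{Introduction}

A sequence $A=(a_n)_{n\ge1}$ of positive integers is complete if every sufficiently large integer is a sum of distinct terms of $A$. It is subcomplete if these sums include an infinite arithmetic progression. For sequences which do not grow too quickly, one expects the only obstructions to completeness to be local ones, such as a common divisor of the terms. Cassels \cite{Ca} made this precise by proving that a sufficiently dense sequence is complete whenever
\begin{equation}\label{Cassels}
\sum_{n}\Vert\theta a_n\Vert^2=\infty\quad\text{for all }\theta\in\mathbb R\setminus\mathbb Z,
\end{equation}
where $\Vert\cdot\Vert$ is the distance to the nearest integer. Related criteria for much thinner sequences were found by Bergelson and Simmons \cite{BS}, and recently by Fan \cite{Fan}, who showed that three terms in each interval $(x,2x]$ are enough.

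The standard test case at exponential growth is the sequence
\[
S(t,\alpha)=(\lfloor t\alpha^n\rfloor)_{n\ge1}.
\]
In \cite{Gr64}, Graham determined when it is complete for $0<t<1$ and $1<\alpha<2$. He conjectured that it is complete for all $t>0$ if $1<\alpha<\varphi=(1+\sqrt5)/2$. The conjecture was repeated in \cite{Gr71} and \cite[p.~57]{EG}, and the classification of all complete $S(t,\alpha)$ is Erd\H{o}s Problem 349 in \cite{Bl}. Van Doorn \cite{vD} finished the classification for $\alpha\ge\varphi$ and verified the conjecture in several ranges below $\varphi$. However, as observed by Fan \cite{Fan} and Geneson \cite{Ge}, a theorem of Dubickas \cite{Du} yields a Salem number $\alpha=1.2527\ldots$ and values of $t$ for which every term of $S(t,\alpha)$ is even.

This counterexample is a local one, as (\ref{Cassels}) fails at $\theta=1/2$. It leaves open the additive content of Graham's conjecture, which can be isolated in two natural ways. Suppose $1<\alpha<\varphi$.
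\begin{enumerate}
\item[(a)] Is $S(t,\alpha)$ complete whenever it satisfies (\ref{Cassels})?
\item[(b)] Is $S(t,\alpha)$ always subcomplete?
\end{enumerate}
Fan's criterion gives a positive answer to (a) for $\alpha\le2^{1/3}$. He also proved the analogue of (a), for all $\alpha<2$, for the union of two distinct polynomial perturbations of $S(t,\alpha)$.

We prove that the answer to both questions is no. For each $r\ge3$, let $\alpha_r$ be the positive root of
\[
x^{2r-1}=x^{2r-2}+x^{2r-4}+\dots+x^2+1.
\]
These numbers are less than $\varphi$ and converge to it. For each of them there are arbitrarily large $t$ such that $S(t,\alpha_r)$ satisfies (\ref{Cassels}) and represents a set of integers of density one, but is not complete. An explicit instance is
\[
13,\ 20,\ 32,\ 50,\ 79,\ 124,\ 195,\ 306,\ \dots;
\]
see Example \ref{explicit}. For $\alpha_3=1.5701\ldots$ there are uncountably many $t$ for which, in addition, the sequence is not subcomplete. We do not classify all the pairs $(t,\alpha)$; that problem remains open.

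When $\alpha\ge\varphi$, missing integers are found by an argument of Folkman in which, working down from the largest term, every choice is forced (see \cite{Gr64, vD}). This cannot be expected below $\varphi$, where every interior point has a continuum of expansions in base $\alpha$ \cite{EJK}. Indeed, for our missing integers there are exponentially many ways to begin a representation. The point is that all of them are related by the recurrence of $\alpha_r$ applied at even indices only. We arrange for the rounding errors to respect this recurrence at even indices, which keeps these integers from being represented, and to violate it at odd indices, which removes every local obstruction.

The main theorem is proved in Section \ref{S:Main}. Section \ref{S:Sums} contains the two combinatorial arguments, one for each parity, and in Section \ref{S:Floor} we construct integer parts to which both apply. Notation is fixed in Section \ref{S:Defs}, and one numerical estimate is deferred to the Appendix.

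\section{Definitions and Terminology}\label{S:Defs}

\subsection{Complete sequences}

\begin{definition}
Given a sequence $A=(a_n)_{n\ge1}$ of positive integers, put
\[
P(A)=\Big\{\sum_{n\in F}a_n:F\subseteq\{1,2,\dots\}\text{ finite}\Big\}.
\]
We call $A$ \textbf{complete} if $P(A)$ contains all sufficiently large integers, and \textbf{subcomplete} if $P(A)$ contains an infinite arithmetic progression. We refer to (\ref{Cassels}) as \textbf{Cassels' condition}.
\end{definition}

Cassels' condition is unaffected by deleting finitely many terms. It implies that every tail of $A$ has greatest common divisor $1$. It also implies the condition $\sum\Vert\theta a_n\Vert=\infty$ for $\theta\notin\mathbb Z$, which is the one used in \cite{Fan}.

\subsection{A family of Pisot numbers}

Throughout the paper $r\ge3$ is an integer.

\begin{notation}
Let $Q_r(x)=x^{2r-1}-(x^{2r-2}+x^{2r-4}+\dots+x^2+1)$. For $0<\rho<1$ put
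\[
\lambda_r(\rho)=\sum_{i=1}^\infty\min(i,r-1)\rho^i=\frac{\rho(1-\rho^{r-1})}{(1-\rho)^2}.
\]
\end{notation}

The polynomials $Q_r$ occur in Dufresnoy and Pisot's list of the Pisot numbers below $\varphi$ \cite{DP}. We prove the little that we need about them.

\begin{lemma}\label{Pisot}
The polynomial $Q_r$ has a simple root $\alpha_r\in(\sqrt2,\varphi)$ and its other roots lie in the open unit disc. Moreover, $\lambda_r(\alpha_r^{-2})<1$, and $\alpha_r\to\varphi$ as $r\to\infty$.
\end{lemma}

\begin{proof}
We have
\begin{equation}\label{factor}
(x^2-1)Q_r(x)=x^{2r-1}(x^2-x-1)+1.
\end{equation}
As $Q_r(1)<0<Q_r(\varphi)$, there is a root $\alpha_r\in(1,\varphi)$. If $|x|=1$, then $|x^2-x-1|=|2i\,\mathrm{Im}\,x-1|\ge1$, with equality only at $x=\pm1$. By Rouch\'e's theorem, $x^{2r-1}(x^2-x-1)+s$ has $2r$ roots in the unit disc for $0<s<1$. Letting $s\to1$, we see that $2r$ of the $2r+1$ roots of (\ref{factor}) lie in the closed disc. Any root on the circle is $\pm1$, and $Q_r(\pm1)\ne0$.

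Put $y=\alpha_r^{-2}$, so that $\alpha_r=1+y+\dots+y^{r-1}=(1-y^r)/(1-y)$. If $y\ge1/2$, then $\alpha_r\ge7/4>\varphi$. Thus $y<1/2$, that is, $\alpha_r>\sqrt2$. Consequently,
\[
\lambda_r(y)=\frac{1-y^{r-1}}{(1-y^r)^2}<\frac{1-2y^r}{(1-y^r)^2}<1.
\]
Finally, (\ref{factor}) gives $\alpha_r^2-\alpha_r-1=-\alpha_r^{1-2r}\to0$.
\end{proof}

\subsection{Defects}

\begin{definition}
The \textbf{defect} of a sequence $x=(x_n)$ at $n$ is the number
\[
(Lx)_n=x_n-(x_{n-1}+x_{n-3}+\dots+x_{n-2r+1}),
\]
provided all the terms on the right are defined.
\end{definition}

The sequence $(\alpha_r^n)$ has all its defects equal to zero. The defects of $S(t,\alpha_r)$ are therefore bounded integers, determined by the rounding errors.

\section{Subset sums and defects}\label{S:Sums}

\subsection{Missing integers}

We first show that if the defects at even indices vanish, then infinitely many integers are missed, whatever the defects at odd indices may be. It is convenient to let the sequence have a few terms with non-positive index. These terms are not available for forming sums.

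\begin{proposition}\label{gap}
Let $a_n$, $n\ge3-2r$, be positive integers with $(La)_n=0$ for all even $n\ge2$, and let $A=(a_n)_{n\ge1}$. Write $b_j=a_{2j-1}$ for $j\ge2-r$. Suppose $b_{j-1}\le\rho b_j$ for all $j>2-r$, where $0<\rho<1$ and $\lambda_r(\rho)<1$. For $N\ge1$ put
\begin{equation}\label{yN}
y_N=b_N+2\sum_{j=2-r}^{N-1}b_j.
\end{equation}
Then $|x-y_N|\ge(1-\lambda_r(\rho))\,b_{2-r}$ for every $x\in P(A)$.
\end{proposition}

\begin{proof}
Write $x=\sum_{j}(o_ja_{2j-1}+e_ja_{2j})$ with $o_j,e_j\in\{0,1\}$, where $o_j=e_j=0$ for $j\le0$ and for all large $j$. As $a_{2j}=b_j+b_{j-1}+\dots+b_{j-r+1}$ for $j\ge1$, we have
\[
x=\sum_{j\ge2-r}w_jb_j,\quad\text{where }w_j=o_j+e_j+e_{j+1}+\dots+e_{j+r-1}.
\]
Directly from this formula,
\begin{equation}\label{slow}
w_{j-1}\ge w_j-2\quad\text{and}\quad 0\le w_{j-i}\le\min(w_j+i+1,\,r+1)\ \text{ for }i\ge1.
\end{equation}
Similarly, write $y_N=\sum_{j\ge2-r}\kappa_jb_j$, where $\kappa_j$ is $0$, $1$ or $2$ according as $j>N$, $j=N$ or $j<N$. Since $w_{2-r}=e_1\le1$ and $\kappa_{2-r}=2$, there is a largest index $j$ with $w_j\ne\kappa_j$. In what follows, $i$ ranges over the positive integers with $j-i\ge2-r$.

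First, suppose $w_j<\kappa_j$. Then $j\le N$ and $w_j\le1$. Hence $\kappa_{j-i}=2$, and (\ref{slow}) gives $w_{j-i}-\kappa_{j-i}\le\min(i,r-1)$. Therefore
\[
y_N-x\ge b_j-\sum_i\min(i,r-1)\,b_{j-i}\ge(1-\lambda_r(\rho))\,b_j.
\]

Now suppose $w_j>\kappa_j$. We claim that $\kappa_{j-i}-w_{j-i}\le\min(i,2)$. This is clear for $i\ge2$, so take $i=1$. If $j>N$, then $\kappa_{j-1}\le1$. If $j<N$, then $w_j\ge3$, so $w_{j-1}\ge1$ by (\ref{slow}). If $j=N$, then $w_k=0$, and hence $e_k=0$, for all $k>N$. Thus $w_N\ge2$ forces $e_N=1$, and again $w_{j-1}\ge1$. This proves the claim. As $r-1\ge2$, it follows that
\[
x-y_N\ge b_j-\sum_i\min(i,2)\,b_{j-i}\ge(1-\lambda_r(\rho))\,b_j.
\]
Since $b_j\ge b_{2-r}$, we are done in both cases.
\end{proof}

\begin{remark}
If $e_j=0$ for $j>N$ and $e_j+\dots+e_{j+r-1}\in\{1,2\}$ for $1\le j<N$, then the $o_j$ can be chosen so that $w_j=\kappa_j$ for all $j\ge1$. Thus the number of subsets whose sum is within a bounded distance of $y_N$ grows exponentially with $N$.
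\end{remark}

\subsection{Representable integers}

In the other direction, defects equal to one rule out all local obstructions.

\begin{proposition}\label{dense}
Let $A=(a_n)_{n\ge1}$ be a sequence of positive integers with $a_n<a_{n+1}\le2a_n$ for all $n$, and $(La)_n\ge0$ for $n\ge2r$. Suppose the set $U=\{n\ge2r:(La)_n=1\}$ is infinite and has bounded gaps. Then $A$ satisfies Cassels' condition and $P(A)$ has density one.
\end{proposition}

\begin{proof}
For $n\in U$ we have
\[
\Vert\theta\Vert\le\Vert\theta a_n\Vert+\Vert\theta a_{n-1}\Vert+\Vert\theta a_{n-3}\Vert+\dots+\Vert\theta a_{n-2r+1}\Vert.
\]
So if $\theta\notin\mathbb Z$, then $\Vert\theta a_n\Vert$ does not tend to zero, and (\ref{Cassels}) follows.

Given an integer $x\ge0$, apply the greedy algorithm: repeatedly subtract the largest term of $A$ not exceeding what is left, until the remainder is less than $a_1$. As $a_{n+1}\le2a_n$, the indices used strictly decrease. Call $n\in U$ \emph{exposed} in $x$ if $a_n$ is used, but no $a_i$ with $n-2r+1\le i<n$ is used. Let $F_k$ be the set of $x$ with fewer than $k$ exposed indices and let $\delta_k$ be its upper density. Of course, $\delta_0=0$. We assume $\delta_{k-1}=0$ and prove $\delta_k=0$.

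Let $G$ bound the gaps of $U$. For a large integer $X$, take the largest $n\in U$ with $a_{n+1}\le X$. Then
\begin{equation}\label{proportion}
X<a_{n+G+1}\le2^{G+2r}a_{n-2r+1}.
\end{equation}
Cut $[0,X)$ at the points $a_i$ with $i\ge n$, and at those points $a_n+a_i$ with $i\ge n-2r+1$ which are less than $a_{n+1}$. The number of pieces is bounded independently of $X$. Each piece has the form $u+[0,\ell)$, where $u$ is $0$, $a_i$ or $a_n+a_i$. For $0\le z<\ell$, the greedy algorithm applied to $u+z$ first removes $u$ and then proceeds as it does for $z$. Hence every index exposed in $z$ is exposed in $u+z$.

Since $(La)_{n+1}\ge0$, we have $a_{n+1}\ge a_n+a_{n-2}>a_n+a_{n-2r+1}$. So one of the pieces is $a_n+[0,a_{n-2r+1})$, and on this piece $n$ is an additional exposed index. Summing over the pieces gives
\[
|F_k\cap[0,X)|\le\delta_k(X-a_{n-2r+1})+\delta_{k-1}a_{n-2r+1}+o(X).
\]
By (\ref{proportion}), $\delta_k\le(1-2^{-G-2r})\delta_k$, and thus $\delta_k=0$.

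It remains to check that $x\in P(A)$ whenever $x+a_1\notin F_{a_1}$. The terms chosen by the greedy algorithm for $x+a_1$ add up to $x+k$ for some $1\le k\le a_1$. At $k$ of the exposed indices $n$, replace $a_n$ by the terms $a_{n-1},a_{n-3},\dots,a_{n-2r+1}$. The terms remain distinct and each replacement lowers the sum by one, so the new sum is $x$.
\end{proof}

\section{Integer parts with prescribed defects}\label{S:Floor}

In this section we write $\alpha=\alpha_r$. To prescribe the defects of $S(t,\alpha)$ we invert $L$ by means of a summable sequence. This is the familiar device of the fundamental homoclinic point; see \cite{LS}.

\begin{notation}
Define integers $h_n$ by $h_n=0$ for $n<0$ and
\[
\sum_{n\ge0}h_nz^n=\frac1{1-z-z^3-\dots-z^{2r-1}}.
\]
Put
\[
c=\big(\alpha^{-1}+3\alpha^{-3}+\dots+(2r-1)\alpha^{1-2r}\big)^{-1}\quad\text{and}\quad g_n=c\alpha^n-h_n\ \text{ for }n\in\mathbb Z.
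\]
\end{notation}

\begin{lemma}\label{green}
We have $(Lh)_0=1$, $(Lh)_n=0$ for $n\ne0$, and $Lg=-Lh$. The sequence $(g_n)_{n\in\mathbb Z}$ is absolutely summable, with
\[
\sum_{n\text{ even}}g_n=\frac1{r^2-1}\quad\text{and}\quad\sum_{n\text{ odd}}g_n=\frac r{r^2-1}.
\]
\end{lemma}

\begin{proof}
The first statement is immediate from the definitions. The generating function of $h$ has principal part $c/(1-\alpha z)$ at $z=1/\alpha$, and by Lemma \ref{Pisot} it has no other pole in the closed unit disc. Hence $g_n$ decays exponentially as $n\to\infty$. It does so as $n\to-\infty$ as well, since $g_n=c\alpha^n$ for $n<0$. If $\Sigma_0$ and $\Sigma_1$ denote the two sums, then adding the values of $(Lg)_n$ over even $n$ and over odd $n$ gives $\Sigma_0-r\Sigma_1=-1$ and $\Sigma_1-r\Sigma_0=0$.
\end{proof}

\begin{definition}
A \textbf{pattern} is a sequence $d=(d_m)_{m\in\mathbb Z}$ such that $d_m=0$ for even $m$, $d_m\in\{1,2\}$ for odd $m$, and every sufficiently long interval contains an $m$ with $d_m=1$. We say that $d$ is $\varepsilon$-\textbf{admissible} if the numbers
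\[
f_n=\sum_{m\in\mathbb Z}d_mg_{n-m}
\]
lie in $[\varepsilon,1-\varepsilon]$ for all $n\in\mathbb Z$.
\end{definition}

Given a pattern $d$ and a positive integer $M$, we set
\begin{equation}\label{def}
a_n=\sum_{m\ge-M}d_mh_{n-m}\quad\text{and}\quad t=c\sum_{m\ge-M}d_m\alpha^{-m}.
\end{equation}
The first sum is finite, so $a_n$ is an integer. We define $y_N$ from these $a_n$ by (\ref{yN}).

\begin{proposition}\label{realize}
Let $\varepsilon,R>0$. There is an $M_0$, depending only on $r$, $\varepsilon$ and $R$, such that the following hold for every $M\ge M_0$ and every $\varepsilon$-admissible pattern.
\begin{enumerate}
\item The sequence $A=(a_n)_{n\ge1}$ is equal to $S(t,\alpha)$.
\item The sequence $A$ satisfies Cassels' condition and $P(A)$ has density one.
\item If $N\ge1$ and $|u|\le R$, then $y_N+u\notin P(A)$.
\end{enumerate}
\end{proposition}

\begin{proof}
By Lemma \ref{green}, $(La)_n=d_n$ for $n\ge-M$. Furthermore,
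\[
t\alpha^n-a_n=\sum_{m\ge-M}d_mg_{n-m}=f_n-\sum_{m<-M}d_mg_{n-m}.
\]
For $n\ge3-2r$ the last sum has modulus at most $2\sum_{i>M+3-2r}|g_i|$, and this is less than $\varepsilon$ when $M$ is large. In that case $a_n=\lfloor t\alpha^n\rfloor$ for all $n\ge3-2r$, which proves (1).

Since $t\ge c\alpha^{M-1}$, it also follows that $a_n\to\infty$ and $a_{n+1}/a_n\to\alpha$ as $M\to\infty$, uniformly in $n\ge3-2r$ and in the pattern. Thus Proposition \ref{dense} applies for large $M$ and gives (2).

By Lemma \ref{Pisot} we can fix $\rho\in(\alpha^{-2},1)$ with $\lambda_r(\rho)<1$. For large $M$ the hypotheses of Proposition \ref{gap} hold with this $\rho$, and $(1-\lambda_r(\rho))b_{2-r}>R$. This gives (3).
\end{proof}

\begin{example}\label{constant}
Take $d_m=1$ for all odd $m$. By Lemma \ref{green}, $f_n=1/(r^2-1)$ for odd $n$ and $f_n=r/(r^2-1)$ for even $n$. Hence this pattern is $\varepsilon$-admissible with $\varepsilon=1/(r^2-1)$.
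\end{example}

To rule out arithmetic progressions we will need many admissible patterns. These exist when $r=3$. The proof of the next lemma is a calculation with the numbers $g_n$ and is given in Appendix \ref{app}.

\begin{lemma}\label{many}
Let $r=3$. Let $D$ be a set of odd integers, unbounded above and below, in which the gap between consecutive elements is always $12$ or $18$, and each gap of $12$ is immediately preceded by three gaps of $18$. Then the pattern with $d_m=1$ for $m\in D$, and $d_m=2$ for all other odd $m$, is $(1/2000)$-admissible.
\end{lemma}

\section{The subset sums of $S(t,\alpha)$}\label{S:Main}

\subsection{Main Theorem}

We can now answer questions (a) and (b) of the Introduction.

\begin{theorem}\label{main}
\mbox{}
\begin{enumerate}
\item For each $r\ge3$ there are arbitrarily large $t$ such that $S(t,\alpha_r)$ satisfies Cassels' condition, has subset sums of density one, and is not complete.
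\item There are continuum many $t>0$ such that $S(t,\alpha_3)$ satisfies Cassels' condition, has subset sums of density one, and is not subcomplete.
\end{enumerate}
\end{theorem}

\begin{proof}
Part (1). Apply Proposition \ref{realize} to the pattern of Example \ref{constant}. The integers $y_N$ tend to infinity and are not subset sums, and $t\to\infty$ as $M\to\infty$.

Part (2). Let $r=3$ and $\alpha=\alpha_3$. We will modify a periodic pattern so as to steer the integers $y_N$ through the residue classes. For $I\subseteq\{1,2,\dots\}$, let $D_I$ be the set whose intersection with $[198i,198(i+1))$, for each $i\in\mathbb Z$, is
\[
\begin{array}{ll}
198i+1+\{0,18,36,\dots,180\}&\text{if }i\notin I,\\[2pt]
198i+1+\{0,18,36,54\}+\{0,66,132\}&\text{if }i\in I.
\end{array}
\]
A block of the first kind contributes eleven gaps of $18$. A block of the second kind contributes the gaps $18,18,18,12$, repeated three times. So Lemma \ref{many} provides a $(1/2000)$-admissible pattern $d^I$ for every $I$. We have
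\[
d^I_m=d^\emptyset_m+\sum_{i\in I}\eta_{m-198i},
\]
where $\eta$ is a fixed, non-zero sequence with values in $\{0,\pm1\}$, supported on the integers $m\equiv1\pmod6$ in $[1,198)$. Put
\[
x_n=\sum_m\eta_mh_{n-m}\quad\text{and}\quad J(\ell)=x_{2\ell-1}+2\sum_{j<\ell}x_{2j-1}.
\]
Then $x_n=0$ for $n\le0$ and $J(\ell)=0$ for $\ell\le0$. For any $M$, (\ref{yN}) and (\ref{def}) show that the integers $y_N^I$ associated with $d^I$ satisfy
\begin{equation}\label{linear}
y_N^I=y_N^\emptyset+\sum_{i\in I}J(N-99i).
\end{equation}

As $\alpha^6>2$, the first non-zero term of $\sum_m\eta_m\alpha^{-m}$ outweighs the rest, so this sum is not zero. By Lemma \ref{green}, $x_n/\alpha^n$ therefore has a non-zero limit, and hence $|J(\ell)|\to\infty$. Fix $\ell_0\ge100$ with $J_0:=J(\ell_0)\ne0$. This number does not depend on $M$ or $I$. Now fix $M$ as in Proposition \ref{realize}, with $\varepsilon=1/2000$ and $R=|J_0|$.

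For $n\ge198$ we have $x_n=x_{n-1}+x_{n-3}+x_{n-5}$. Thus for $\ell\ge100$, the passage from $\ell$ to $\ell+1$ acts on the vector
\[
\Big(x_{2\ell-1},x_{2\ell-2},\dots,x_{2\ell-5},\ \sum_{j<\ell}x_{2j-1}\Big)
\]
by a fixed integer matrix of determinant $\pm1$. Consequently, $(J(\ell))_{\ell\ge\ell_0}$ is purely periodic modulo every positive integer $q$.

List the pairs of integers $(q,z)$ with $0\le z<q$ so that each appears infinitely often. We construct $I$ in stages, one for each entry of the list. Suppose we have reached $(q,z)$, and membership of $I$ has been decided exactly for $i\le i_0$. Let $p$ be a period of $(J(\ell))_{\ell\ge\ell_0}$ modulo $q$ and put
\[
N=99(i_0+qp)+\ell_0.
\]
For an integer $k$ with $0\le k<q$, still to be chosen, place $i_0+p,i_0+2p,\dots,i_0+kp$ in $I$ and exclude all other $i\in(i_0,N]$. Each of the $k$ new elements contributes $J_0$ modulo $q$ to (\ref{linear}), and indices $i>N$ contribute nothing. Hence, however the construction continues,
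\[
y_N^I\equiv y^*+kJ_0\pmod q,
\]
where the integer $y^*$ does not depend on $k$. Write $z-y^*=k'J_0+u$ with $0\le u<|J_0|$, and choose $k\equiv k'\pmod q$. Then $y_N^I+u\equiv z\pmod q$, and by Proposition \ref{realize} this integer is not a subset sum. End the stage by deciding arbitrarily whether $N+1\in I$.

For the resulting set $I$, every residue class to every modulus contains arbitrarily large integers which are not subset sums. So the corresponding sequence is not subcomplete. By Proposition \ref{realize}, it has the form $S(t,\alpha_3)$ and has the other required properties. The arbitrary decisions produce continuum many sets $I$. Different sets give sequences with different defects, and therefore different values of $t$.
\end{proof}

\subsection{Consequences and an example}

\begin{corollary}
Let $\alpha^*$ be the supremum of the numbers $\beta$ such that, for all $t>0$ and $1<\alpha<\beta$, Cassels' condition implies that $S(t,\alpha)$ is complete. Then
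\[
2^{1/3}\le\alpha^*\le\alpha_3<\varphi.
\]
\end{corollary}

\begin{proof}
The upper bound follows from Theorem \ref{main}. For the lower bound we use \cite[Cor.~1.3]{Fan}, which implies that a set $A$ of positive integers is complete if it has at least three elements in $(x,2x]$ for all large $x$, and $\sum_{a\in A}\Vert\theta a\Vert=\infty$ for all $\theta\notin\mathbb Z$. The first hypothesis holds for the terms of $S(t,\alpha)$ when $\alpha<2^{1/3}$.
\end{proof}

The value of $t$ in Theorem \ref{main} (1) need not be very large.

\begin{example}\label{explicit}
Take $r=3$, $\alpha=\alpha_3$, the pattern of Example \ref{constant} and $M=5$. Then $t=c\alpha^5/(1-\alpha^{-2})=8.2942\ldots$, $a_{-3}=2$, $a_{-1}=5$ and
\[
A=(13,\ 20,\ 32,\ 50,\ 79,\ 124,\ 195,\ 306,\ 481,\ \dots).
\]
Here $a_n-a_{n-1}-a_{n-3}-a_{n-5}$ is $1$ for odd $n$ and $0$ for even $n$.

For odd $n\ge-3$, the difference $t\alpha^n-a_n$ is the sum of the $g_i$ over even $i\le n+5$. This lies in $(0,0.29)$. Indeed, for $n+5\le34$ this can be read from the values in Appendix \ref{app}. For larger $n$, (\ref{decay}) shows that the sum differs from $1/8$ by at most $0.6(0.91)^{36}/(1-0.91^2)<0.12$. For even $n\ge2$, the difference $t\alpha^n-a_n$ is a sum of three of these numbers. Thus $A=S(t,\alpha_3)$.

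The same bounds give $b_{j-1}\le\alpha^{-2}(b_j+0.29)\le0.41b_j$ when $b_j\ge32$. The ratios $2/5$ and $5/13$ are also less than $0.41$, and $\lambda_3(0.41)<1$. By Proposition \ref{gap}, none of the integers
\[
y_N=27,\ 72,\ 183,\ 457,\ 1133,\ 2800,\ \dots
\]
is a sum of distinct terms of $A$. By Proposition \ref{dense}, the integers which are such sums have density one.
\end{example}

\subsection{Open questions}

Several problems remain.

\begin{enumerate}
\item What is the value of $\alpha^*$?

\item Can the answer to (a) or (b) be negative for some $\alpha<\varphi$ which is not a Pisot number?

\item Is $S(t,\alpha_r)$ subcomplete for all $t>0$ when $r\ge4$?
\end{enumerate}

\appendix

\section{Details of Lemma \ref{many}}\label{app}

Here $r=3$, $\alpha=1.57014731\ldots$ and $c=0.5165813\ldots$. The other roots $\beta$ of $Q_3$ are approximately $-0.585\pm0.696i$ and $0.300\pm0.825i$, with moduli $0.909\ldots$ and $0.877\ldots$. Partial fractions give
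\[
g_n=-\sum_\beta\frac{\beta^n}{\beta^{-1}+3\beta^{-3}+5\beta^{-5}}\quad\text{for }n\ge0.
\]
The denominators have modulus greater than $7.2$ for the first pair of roots, and greater than $6.6$ for the second pair. Hence
\begin{equation}\label{decay}
|g_n|\le0.6\,(0.91)^n\quad\text{for }n\ge0.
\end{equation}
The values of $g_n=c\alpha^n-h_n$ that we need are listed below, rounded to five decimal places.
\[
\begin{array}{r|rrrrrr}
k&g_k&g_{k+6}&g_{k+12}&g_{k+18}&g_{k+24}&g_{k+30}\\ \hline
-2&0.20954&0.13979&0.04817&-0.00652&-0.02164&-0.01355\\
-1&0.32900&-0.07007&-0.12745&-0.05638&0.00223&0.01765\\
0&-0.48342&-0.25928&-0.00921&0.06455&0.03697&0.00186\\
1&-0.18889&0.15406&0.12263&0.01739&-0.02535&-0.01746\\
2&0.27356&0.08367&-0.04065&-0.04068&-0.00577&0.00976\\
3&-0.00032&-0.03583&-0.00169&0.01735&0.00957&-0.00193
\end{array}
\]
\[
\begin{array}{r|rrrrr}
n&34&38&46&50&56\\ \hline
g_n&-0.00174&0.00646&0.00291&-0.00199&-0.00107
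\end{array}
\]

Put $\sigma_n=\sum_{m\in D}g_{n-m}$. By Lemma \ref{green}, $f_n=1/4-\sigma_n$ for odd $n$ and $f_n=3/4-\sigma_n$ for even $n$. Moreover, $f_n=f_{n-1}+f_{n-3}+f_{n-5}$ for even $n$. It is therefore enough to bound $f_n$ from below at odd $n$ and from above at even $n$. We will show that
\begin{equation}\label{goal}
\sigma_n<0.2495\ \text{ for odd }n\quad\text{and}\quad\sigma_n>-0.24\ \text{ for even }n.
\end{equation}

Let $m$ be the largest element of $D$ with $m\le n+2$ and put $k=n-m$, so that $-2\le k\le15$. At most one of any four consecutive gaps of $D$ is $12$. Thus the elements of $D$ that are at most $m$, taken in decreasing order, contribute to $\sigma_n$ the terms $g_i$ with $i$ equal to
\[
k;\qquad k+12\text{ or }k+18;\qquad k+30\text{ or }k+36;\qquad k+48\text{ or }k+54;
\]
followed by indices that are at least $k+66$. These indices are spaced at least $12$ apart. So by (\ref{decay}), the terms with $i\ge j\ge0$ have total modulus at most
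\[
T(j)=0.9\,(0.91)^j.
\]
The elements of $D$ greater than $m$ make a positive contribution. If $m'$ is the first of them and $m'-n\ge j$, this contribution is at most
\[
E(j)=c\alpha^{-j}/(1-\alpha^{-12}).
\]
Note that $m'-n\ge\max(3,12-k)$. There are four cases.

\emph{Case 1: $n$ is even.} Then $k$ is odd. The table gives $g_k+\min(g_{k+12},g_{k+18})>-0.172$, the worst case being $k=1$. As $T(29)<0.059$, we have $\sigma_n>-0.24$.

\emph{Case 2: $k\in\{0,4,6,8,10,12,14\}$.} If $k\ne4$, then $g_k+\max(g_{k+12},g_{k+18})<0.078$ and $m'-n\ge4$, with $E(4)<0.086$. If $k=4$, the corresponding bounds are $0.134$ and $E(8)<0.015$. As $T(30)<0.054$, in either event $\sigma_n<0.22$.

\emph{Case 3: $k=2$.} We have $T(68)<0.0015$ and $E(10)<0.0058$. Hence
\begin{align*}
\sigma_n&\le g_2+\max(g_{14},g_{20})+\max(g_{32},g_{38})+\max(g_{50},g_{56})+T(68)+E(10)\\
&<0.2417+0.0015+0.0058=0.2490.
\end{align*}

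\emph{Case 4: $k=-2$.} If the gap ending at $m$ is $18$, then
\[
\sigma_n\le g_{-2}+g_{16}+\max(g_{28},g_{34})+T(46)+E(14)<0.202+0.012+0.001<0.22.
\]
If that gap is $12$, then the three gaps before it and the gap after it are all $18$. Thus
\begin{align*}
\sigma_n&\le g_{-2}+g_{10}+g_{28}+g_{46}+T(64)+E(20)\\
&<0.2471+0.0022+0.0001=0.2494.
\end{align*}

This establishes (\ref{goal}), and with it Lemma \ref{many}.

\end{document}
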